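# The boundary of the Lévy dragon by counting lattice points

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that the boundary of the Lévy dragon has Hausdorff and box dimension $s=1.934007\ldots$ and positive finite $s$-dimensional Hausdorff measure. The proof consists of a count of lattice points, done by hand, and a covering argument. Lévy's tiling theorem comes out as a by-product.

## 1. Introduction

Put $\omega=(1+i)/2$ and $r=|\omega|=1/\sqrt2$. The *Lévy dragon* is the nonempty compact set $K\subset\mathbb C$ with $K=f_1(K)\cup f_2(K)$, where
$$f_1(z)=\omega z,\qquad f_2(z)=\omega+\bar\omega z .$$
Let $T$ be the closed triangle with vertices $0,1,\omega$. Following Duvall and Keesling [DK], let $B_n$ be the set of words $j_1\cdots j_n$ for which the triangle $f_{j_1}\cdots f_{j_n}(T)$ meets the boundary of the union of all $2^n$ such triangles. We write $a_n\asymp b_n$ if $a_n/b_n$ lies between two positive constants.

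**Theorem.** *The polynomial*
$$Q(x)=x^2(x-1)(x^3-x^2-2)(x^4-x^2-2)-4(x^3+x^2+2x-2)$$
*has exactly one real root $\lambda>\sqrt2$, and $\lambda<2$. Put $s=\ln\lambda/\ln\sqrt2$, so that $1<s<2$. Then*
$$0<\mathcal H^s(\partial K)<\infty ,$$
*and the Hausdorff, packing and box dimensions of $\partial K$ all equal $s$. Moreover $|B_n|\asymp\lambda^n$, so $\lambda=\lim |B_n|^{1/n}$.*

Numerically, $\lambda\approx1.954776399$ and $s\approx1.934007183$. The quotient $Q(x)/(x+1)$ is the known polynomial for this constant (see [SW], [O]),
$$x^9-3x^8+3x^7-3x^6+2x^5+4x^4-8x^3+8x^2-16x+8 .$$

### Previous proofs

Duvall and Keesling [DK] determined the dimension, answering Edgar's question whether it exceeds $1$. Their proof uses Lévy's tiling theorem [L], the open set condition, Falconer's theorem on sub-self-similar sets [Fa], and a computer analysis of a $752\times752$ matrix. For the statement about $\mathcal H^s$ they appeal to Mauldin and Williams [MW].

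The simplest earlier proof that I know is due to Strichartz and Wang [SW]. They describe the boundary as a graph-directed fractal, use the theory of [MW], and reduce the computation to an eigenvalue of an $11\times11$ matrix. Later general methods include the finite boundary type condition [LN] and neighbour graphs (see [BMT] and its references).

### What is new

The contribution is the proof, which replaces equations between fractal sets by equations between integers.

* One recursion, formula (3), produces the whole computation. We never have to determine which copies of $K$ meet $K$, or decompose their intersections.
* One inclusion between finite sets, Lemma 4(b), gives $\mathcal H^s(\partial K)>0$. It replaces the theorems of Falconer and of Mauldin and Williams. There is no separation condition or irreducibility to check.
* The growth rate is found by successive substitution, without a determinant, Perron–Frobenius theory or a computer. The inequalities $1<s<2$ come from evaluating $Q$ at $\sqrt2$ and $2$.
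* The tiling property of $K$ and the existence of interior points are conclusions rather than inputs.

Only the definitions and basic properties of Hausdorff measure and the dimensions are assumed.

Several ingredients have precedents. Our table has the same size and leading eigenvalue as the matrix of [SW], and I claim no novelty for the matrix itself. Counting contacts between approximate tiles is the idea behind the contact matrices used for tilings by translation [GH], [V], [DKV]. Recording relative positions by isometries is standard for neighbour graphs. The covering argument for the lower bound is of the kind used by Furstenberg [Fu] and Falconer [Fa] for shift-invariant sets.

## 2. Black and white edges

Products of maps denote compositions. Write $(a,u)$ for the map $z\mapsto a+uz$, and let $G$ be the group of these maps with $a\in\mathbb Z[i]$ and $u\in\{\pm1,\pm i\}$.

The square grids $\Lambda_n=\omega^n\mathbb Z[i]$, $n\ge0$, have mesh $r^n$. They increase with $n$, because $1/\omega=1-i$. Put $G_n=f_1^nG$. We identify $e\in G_n$ with the segment directed from its *tail* $e(0)$ to $e(1)$. Then $G_n$ is the set of all directed edges of the grid $\Lambda_n$, which we call the *edges of level $n$*. Each $e\in G_k$ maps the grid $\Lambda_m$ onto the grid $\Lambda_{k+m}$, so $eG_m=G_{k+m}$.

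The *children* of an edge $e$ are $ef_1$ and $ef_2$. Call $a\in\mathbb Z[i]$ *even* if $\operatorname{Re}a+\operatorname{Im}a$ is even, or equivalently if $\omega a\in\mathbb Z[i]$. Otherwise call it *odd*.

**Lemma 1.** *Every edge of level $n+1$ can be written uniquely as $ef_j$ with $e\in G_n$ and $j\in\{1,2\}$. For $g=(a,u)\in G$, the parent of $f_1g$ is*
$$P(g)=\begin{cases}(\omega a,\ u)& \text{if $a$ is even},\\ (\omega(a-iu),\ iu)&\text{if $a$ is odd}.\end{cases}\tag{1}$$

*Proof.* We have $f_1gf_1^{-1}=(\omega a,u)$ and $f_1gf_2^{-1}=(\omega(a-iu),iu)$. Exactly one of $a$ and $a-iu$ is even, so exactly one of these maps lies in $G$. This proves the case $n=0$. For general $n$, multiply on the left by $f_1^n$. ∎

Colour an edge of level $n$ *black* if it belongs to
$$E_n=\{f_{j_1}\cdots f_{j_n}: j_1,\dots,j_n\in\{1,2\}\},\qquad E_0=\{\mathrm{id}\},$$
and *white* otherwise. By Lemma 1, every child has the colour of its parent. The set we shall count is
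$$V_n=\{v\in\Lambda_n: v\text{ is an endpoint of both a black and a white edge of level }n\}.$$

## 3. The count

For $g\in G$ put
$$N_n(g)=|E_ng\setminus E_n| .$$
This is the number of black edges $e$ of level $n$ for which $eg$ is white. Let $\sigma(z)=1-\bar z$, and write $h^*=\sigma h\sigma$ for any map $h$. Then
$$(a,u)^*=(1-\bar a-\bar u,\ \bar u),\qquad f_1^*=f_2,\qquad f_2^*=f_1. \tag{2}$$

**Lemma 2.** *For $g\in G$ we have $N_n(g)=N_n(g^*)=N_n(g^{-1})$ and*
$$N_{n+1}(g)=N_n(P(g))+N_n(P(g^*)).\tag{3}$$

*Proof.* The involution $*$ preserves products and $E_n$, so $N_n(g^*)=N_n(g)$. Since $E_n$ and $E_ng$ have the same size, $N_n(g^{-1})=|E_n\setminus E_ng|=N_n(g)$.

The black edges of level $n+1$ are $ef_1$ and $ef_2$ with $e\in E_n$. The edge $ef_1g$ is a child of $eP(g)$. Since $f_2g=(f_1g^*)^*$, the edge $ef_2g$ is a child of $eP(g^*)^*$. Colours are inherited, so
$$N_{n+1}(g)=N_n(P(g))+N_n(P(g^*)^*),$$
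and (3) follows. ∎

**Proposition 3.** *$Q$ has exactly one real root $\lambda>\sqrt2$. It satisfies $\lambda<2$, and $|V_n|\asymp\lambda^n$.*

*Proof.* The edge $e\cdot(1,-1)$ is $e$ reversed, and $e\cdot(0,i)$ is $e$ turned through a right angle about its tail. So an edge counted by $N_n(1,-1)$ or $N_n(0,i)$ has its tail in $V_n$, and both numbers are at most $4|V_n|$.

Conversely, let $v\in V_n$. If both colours occur among the four edges leaving $v$, one of these edges is counted by $N_n(0,i)$. Otherwise some edge entering $v$ differs in colour from its reverse, and one of those two is counted by $N_n(1,-1)$. Hence $|V_n|\le N_n(0,i)+2N_n(1,-1)$, and
$$|V_n|\asymp N_n(1,-1)+N_n(0,i).\tag{4}$$

Now apply (3) repeatedly, starting from these two maps and using the symmetries in Lemma 2. The process closes up in the table below, where the two maps are $g_2$ and $g_5$. Each entry of the three middle columns is one substitution in (1) or (2). The only inverse needed is $(1+i,i)^{-1}=(-1+i,-i)$.

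| $j$ | $g_j$ | $g_j^*$ | $P(g_j)$ | $P(g_j^*)$ | $(Aw)_j$ |
|---|---|---|---|---|---|
| 1 | $(1,i)$ | $(i,-i)$ | $g_8$ | $g_4^*$ | $w_8+w_4$ |
| 2 | $(1,-1)$ | $(1,-1)$ | $g_1^*$ | $g_1^*$ | $2w_1$ |
| 3 | $(1,-i)$ | $(-i,i)$ | $\mathrm{id}$ | $g_2$ | $w_2$ |
| 4 | $(1,1)$ | $(-1,1)$ | $g_1$ | $g_3^*$ | $w_1+w_3$ |
| 5 | $(0,i)$ | $(1+i,-i)$ | $g_5$ | $g_1^*$ | $w_5+w_1$ |
| 6 | $(i,1)$ | $(i,1)$ | $g_5$ | $g_5$ | $2w_5$ |
| 7 | $(1+i,1)$ | $(-1+i,1)$ | $g_6$ | $g_4^*$ | $w_6+w_4$ |
| 8 | $(1+i,-1)$ | $(1+i,-1)$ | $g_9$ | $g_9$ | $2w_9$ |
| 9 | $(i,-1)$ | $(2+i,-1)$ | $g_{10}^{-1}$ | $g_{10}^*$ | $2w_{10}$ |
| 10 | $(1+i,i)$ | $(2i,-i)$ | $g_{11}$ | $g_{10}^{-1}$ | $w_{11}+w_{10}$ |
| 11 | $(i,i)$ | $(1+2i,-i)$ | $g_9$ | $g_7^*$ | $w_9+w_7$ |

The last column defines a linear map $A$ with nonnegative coefficients. Since $N_n(\mathrm{id})=0$ and $N_0(g_j)=1$, Lemma 2 gives $N_n(g_j)=(A^n\mathbf 1)_j$, where $\mathbf 1=(1,\dots,1)$.

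Given $x>\sqrt2$, we try to solve $Aw=xw$ with $w_1=1$. Rows 2 to 7 give, in turn,
$$w_2=\frac2x,\qquad w_3=\frac2{x^2},\qquad w_4=\frac{x^2+2}{x^3},$$
$$w_5=\frac1{x-1},\qquad w_6=\frac2{x(x-1)},\qquad w_7=\frac{x^3+x^2+2x-2}{x^4(x-1)}.$$
Rows 1, 8, 9 and 10 then give
$$w_8=\frac{x^4-x^2-2}{x^3},\qquad w_9=\frac x2\,w_8,\qquad w_{10}=\frac{x^2}4\,w_8,\qquad w_{11}=\frac{x^2(x-1)}4\,w_8 .$$
All the $w_j$ are positive, since $x>\sqrt2$ and $x^4-x^2-2=(x^2-2)(x^2+1)$. Only row 11 remains. It reads
$$x(x^3-x^2-2)\,w_8=4w_7 ,$$
and after multiplication by $x^4(x-1)$ this is $Q(x)=0$.

Since $Q(\sqrt2)=-16\sqrt2$ and $Q(2)=24$, there is a root in $(\sqrt2,2)$. For any root $\lambda>\sqrt2$ we have found a positive vector $w$ with $Aw=\lambda w$. Choose $c_1,c_2>0$ with $c_1w\le\mathbf 1\le c_2w$ coordinatewise, and apply $A^n$. This gives $N_n(g_j)\asymp\lambda^n$ for every $j$, so $|V_n|\asymp\lambda^n$ by (4). The last relation determines $\lambda$, which proves uniqueness. ∎

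## 4. Proof of the theorem

Call $e(K)$ the *tile* of the edge $e$. It contains both endpoints of $e$, because $K$ contains the fixed points $0$ and $1$ of $f_1$ and $f_2$. A tile of level $n$ has diameter $r^n\operatorname{diam}K$, and each point of $\Lambda_n$ is the tail of four edges. Hence there is a constant $M$, independent of $n$, such that
$$\text{a set of diameter at most $r^n$ meets $e(K)$ for at most $M$ edges $e\in G_n$.}\tag{5}$$

The tile of an edge is the union of the tiles of its children. So at every level the union of the black tiles is $K$, and the union $W$ of the white tiles does not depend on the level. By (5), $W$ is closed. The closed set $K\cup W$ contains every $\Lambda_n$, and therefore
$$K\cup W=\mathbb C.\tag{6}$$
We first study the compact set $Z=K\cap W$, and then show that it is $\partial K$.

**Lemma 4.**

(a) *$V_n\subset Z$, and every point of $Z$ is within distance $O(r^n)$ of $V_n$.*

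(b) *$V_{k+m}\subset\bigcup_{e\in E_k}e(V_m)$ for all $k,m\ge0$.*

*Proof.* (a) A point of $V_n$ lies in a black tile and a white tile, so it lies in $Z$. Conversely, a point $z\in Z$ lies in the tiles of a black edge $e$ and a white edge $e'$ of level $n$. Join their tails by a shortest grid path. This gives a chain of edges from $e$ to $e'$, all within $O(r^n)$ of $z$, in which consecutive edges share an endpoint. Two consecutive edges differ in colour, and their common endpoint is in $V_n$.

(b) Let $v\in V_{k+m}$. A black edge at $v$ has the form $eh$ with $e\in E_k$ and $h\in E_m$. Since $G_{k+m}=eG_m$, a white edge at $v$ has the form $eh'$ with $h'\in G_m$, and necessarily $h'\notin E_m$. Thus $e^{-1}(v)\in V_m$. ∎

By Proposition 3 we may fix $c,C>0$ with $c\lambda^n\le|V_n|\le C\lambda^n$ for all $n\ge 0$. Note that $r^s=1/\lambda$.

**Upper bound.** By Lemma 4(a), $Z$ is covered by at most $Cr^{-ns}$ discs of radius $O(r^n)$. Hence $\mathcal H^s(Z)<\infty$, and the upper box dimension of $Z$ is at most $s$.

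**Lower bound.** Hausdorff measure can be computed with open covers, and $Z$ is compact. So consider a finite cover of $Z$ by nonempty open sets $U_j$ of diameter at most $1$. Define $k_j\ge0$ by $r^{k_j+1}<\operatorname{diam}U_j\le r^{k_j}$, and take $n\ge\max_j k_j$.

By Lemma 4(b), $V_n$ is covered by the sets $e(V_{n-k_j})\subset e(K)$ with $e\in E_{k_j}$. By (5), at most $M$ of them meet $U_j$. Since $V_n\subset Z$,
$$c\lambda^n\le\sum_j|V_n\cap U_j|\le MC\sum_j\lambda^{n-k_j}\le MC\lambda^{n+1}\sum_j(\operatorname{diam}U_j)^s .$$
Therefore $\mathcal H^s(Z)\ge c/(MC\lambda)>0$. The packing and lower box dimensions lie between the Hausdorff and upper box dimensions, so all four dimensions of $Z$ equal $s$.

**The set $Z$ is $\partial K$.** By (6), the closed set $W$ contains $\mathbb C\setminus K$. Hence $\partial K\subset Z$.

Suppose that some $z\in Z$ were interior to $K$. At every level, $z$ lies in a white tile. At a high enough level this tile is contained in $K$, and hence in $Z$. Now $Z$ has area zero, because $s<2$. But $K$, and so every tile, has positive area, because by (6) the countably many congruent sets $g(K)$, $g\in G$, cover the plane. This contradiction shows that $Z=\partial K$.

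**The growth of $B_n$.** The triangles $e(T)$, $e\in G_n$, form the triangulation obtained by cutting each square of the grid $\Lambda_n$ along both diagonals. Give $e(T)$ the colour of its hypotenuse $e$. By Lemma 1, words of length $n$ correspond bijectively to black triangles, and $B_n$ corresponds to the black triangles that meet a white one.

Every point of $V_n$ is an endpoint of the hypotenuse of such a triangle, so $|V_n|\le2|B_n|$.

Conversely, a black and a white triangle that meet share a vertex. If this vertex is a grid point, it is in $V_n$. If it is the centre of a square, both colours occur among the four hypotenuses in that square, so some corner of the square is in $V_n$. In either case the black triangle lies in a square with a corner in $V_n$. Hence $|B_n|\le16|V_n|$.

Thus $|B_n|\asymp\lambda^n$, and the theorem is proved. ∎

**Remark.** The proof shows that the sets $g(K)$, $g\in G$, cover the plane, and that for $g\ne\mathrm{id}$ the intersection $K\cap g(K)$ lies in the null set $\partial K$. This is Lévy's tiling theorem. Since $K$ has positive area and $\partial K$ does not, $K$ has interior points.
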